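\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{ }
{\thmnumber{#2.~}\thmname{#1}\thmnote{ (#3)}.}
\theoremstyle{numfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\ZZ{\mathcal Z}
\newcommand\FF{\mathcal F}
\newcommand\pr[1]{\langle #1\rangle}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\title{\textbf{The absolute of nilpotent groups:\\ de Finetti's theorem and its limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The absolute of a finitely generated group is the set of ergodic central measures on the space of infinite words in the generators. Vershik and Malyutin proved that for a commutative group it consists of Bernoulli measures and is a closed disk. We describe the whole absolute, including its degenerate part, for every nilpotent group of class two whose commutator subgroup has rank at most one, with an arbitrary system of generators. This covers the Heisenberg groups of all dimensions. Every ergodic central measure is the law of a random finite word, with explicit weights, followed by a Bernoulli sequence. This statement fails for every nilpotent group whose third lower central term is infinite, and for the free nilpotent group of class two and rank three. In rank six the absolute is universal: every Polish space embeds in it as a closed subset. Finally, the theorem of Vershik and Malyutin holds in its original form exactly for the groups with finite commutator subgroup.
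\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite system of generators $S$. A probability measure on the infinite words over $S$ is \emph{central} if it gives the same probability to any two initial words that have the same length and the same value in $G$. The ergodic central measures form the \emph{absolute} of $G$. Vershik and Malyutin \cite{VM1} extended de Finetti's theorem by showing that the absolute of a commutative group consists of Bernoulli measures, that is, of measures with independent identically distributed increments. They named nilpotent groups as the next case to be studied.

For a nilpotent group, the measures of full support are already understood. They come from the abelianization, by a theorem in \cite{VM2} that goes back to Margulis \cite{Ma}. The difficulty lies in the remaining, \emph{degenerate}, measures. For the three-dimensional Heisenberg group $H_3$, a description of the absolute is announced in \cite{VM2}, with the proof deferred.

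The closest earlier theorem is due to Benoist \cite{Be}. For a finitely supported measure whose support generates $H_3$, every extremal positive harmonic function is proportional to a character or to a translate of a function induced from a character. Benoist also showed that this fails in a nilpotent group of Hirsch length four. His theorem concerns functions that are finite on the whole group. A central measure is a harmonic function on a subsemigroup of $G\times\Z$, and it need not have a finite harmonic extension to the enveloping group. On the geometric side, Bodart and Tashiro \cite{BT} classified the orbits of Busemann points for torsion-free groups of class two with cyclic commutator subgroup.

Our key result is Theorem~\ref{th:main}. It describes the absolute of every group of class at most two whose commutator subgroup has rank at most one, with no condition on the generators. Each ergodic central measure is induced from a Bernoulli measure on a subset of the generators, and the induced measures that occur are those for which an explicit series converges. Under a mild condition on $S$, Theorem~\ref{th:explicit} replaces convergence by linear inequalities. For the Heisenberg group $H_{2n+1}$ with the standard generators, the absolute consists of a closed disk of dimension $2n$ and countably many families parametrized by open simplices of dimension less than $n$.

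One would like the same theorem for all nilpotent groups, or at least for all groups of class two. Both statements are false (Theorem~\ref{th:fail}). Among free nilpotent groups with the standard generators, the description holds only for the commutative groups and for $H_3$. Moreover, the general problem already contains, in class two, the problem of finding the central measures of an arbitrary Bratteli diagram (Theorem~\ref{th:universal}). We do not decide every nilpotent group; the remaining ones are listed at the end of Section~\ref{sec:topology}.

Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:main} contains the description of the absolute and examples. Section~\ref{sec:topology} contains the counterexamples and the universality theorem. The main technical step, a de Finetti theorem for measures in which every letter recurs, is proved in Section~\ref{sec:prop}. In Section~\ref{sec:bernoulli} we find all finitely generated groups for which the theorem of \cite{VM1} holds without change.

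\section{Necessary definitions}\label{sec:def}

A \emph{system of generators} $S$ of $G$ is finite and generates $G$ as a semigroup. Its elements are called \emph{letters}. A \emph{path} is an infinite word $\omega=\omega_1\omega_2\ldots\in S^\N$, and $S^*$ is the set of finite words, including the empty one. A letter is \emph{recurrent} in a path if it occurs in it infinitely often.

Let $\Gamma$ be the subgroup of $G\times\Z$ generated by the pairs $(s,1)$, $s\in S$. Its commutator subgroup $N$ is naturally identified with $[G,G]$. When group operations are applied to a word, the word stands for its value in $\Gamma$, and $\equiv$ denotes equality in $\Gamma$. For $T\subset S$, let $\Gamma_T\subset\Gamma$ be the subgroup generated by $T$. We write $\gamma_k(G)$ for the lower central series of $G$.

Given a Borel probability measure $\nu$ on $S^\N$, let $\nu(u)$ be the measure of the set of paths that begin with $u$. The measure is \emph{central} if $u\equiv v$ implies $\nu(u)=\nu(v)$. The central measures form a Choquet simplex. Its extreme points are called \emph{ergodic}, and they form the \emph{absolute}, which carries the weak topology. These definitions make sense for any finite alphabet mapped to a group.

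Two paths are \emph{equivalent} if they have the form $u\omega$ and $v\omega$ with $u\equiv v$. We use the following standard facts. A measure is central if and only if it is preserved by all Borel bijections between sets of paths that send each path to an equivalent one. A central measure is ergodic if and only if every Borel function that is constant on equivalence classes is almost surely constant. The set of recurrent letters and the limiting frequencies of the letters are examples of such functions. Every central measure is a mixture of ergodic ones.

Now let $G$ be nilpotent of class at most two, and let $\varnothing\ne T\subset S$. For a strictly positive probability distribution $p$ on $T$ and a word $u=t_1\ldots t_n\in T^*$, put $p(u)=p(t_1)\cdots p(t_n)$. As in \cite{VM1}, $p$ is called \emph{precentral} if $p(u)=p(v)$ for all $u,v\in T^*$ with $u\equiv v$. The identity $x\cdot yyx=y\cdot xxy$ holds in $\Gamma$, so the semigroup generated by $T$ satisfies the Ore condition, and
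\begin{equation}\label{eq:ore}
\Gamma_T=\{uv^{-1}:u,v\in T^*\}
\end{equation}
is its group of fractions. Hence a precentral distribution extends uniquely to a homomorphism $\chi_p\colon\Gamma_T\to\R_{>0}$.

A \emph{$T$-head} is a word that is empty or ends with a letter outside $T$. A path with finitely many letters outside $T$ is uniquely written as a $T$-head followed by an element of $T^\N$. For a coset $C=g\Gamma_T$ in $\Gamma$, let $W(T,C)$ be the set of $T$-heads that lie in $C$, and put
$$
\ZZ=\sum_{w\in W(T,C)}\chi_p(g^{-1}w).
$$
We call the triple $(T,p,C)$ \emph{summable} if $p$ is precentral and $0<\ZZ<\infty$. For such a triple, the \emph{induced measure} $\nu_{T,p,C}$ is the law of the following path: choose $w\in W(T,C)$ with probability $\chi_p(g^{-1}w)/\ZZ$, and continue it by independent letters with distribution $p$. Neither notion depends on the choice of $g\in C$. The construction is the counterpart of Benoist's induced harmonic functions \cite{Be}.

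\section{The absolute of groups with commutator subgroup of rank one}\label{sec:main}

\begin{theorem}\label{th:main}
Let $G$ be a finitely generated nilpotent group of class at most two whose commutator subgroup has rank at most one. For every system of generators of $G$, the map $(T,p,C)\mapsto\nu_{T,p,C}$ is a bijection from the set of summable triples onto the absolute.
\end{theorem}

The theorem rests on the following proposition, which is proved in Section~\ref{sec:prop}.

\begin{proposition}\label{pr:key}
Let $T$ be a finite alphabet mapped to a group as in Theorem~\ref{th:main}. If $\nu$ is an ergodic central measure on $T^\N$ and every letter of $T$ is almost surely recurrent, then $\nu$ is a Bernoulli measure.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\nu$ be an ergodic central measure. The set $T$ of recurrent letters is almost surely constant. So is the coset $C=w\Gamma_T$, where $w$ is the $T$-head of the path, because all long prefixes of the path lie in this coset.

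For $w\in W(T,C)$, consider the measure $\nu^w(A)=\nu(wA)$ on $T^\N$. Suppose that it is nonzero. After normalization it is central. It is also ergodic, since by cancellation the paths $w\omega$ and $w\omega'$ are equivalent only if $\omega$ and $\omega'$ are. By Proposition~\ref{pr:key},
$$
\nu^w=\alpha_w\,p^{\otimes\N},
$$
where $p$ is positive and precentral. The distribution $p$ does not depend on $w$, because it is the vector of frequencies of the letters. If $\nu^w=0$, put $\alpha_w=0$.

Let $w,w'\in W(T,C)$. By \eqref{eq:ore}, there are $u,v\in T^*$ with $wu\equiv w'v$. Then
$$
\alpha_wp(u)=\nu(wuT^\N)=\nu(w'vT^\N)=\alpha_{w'}p(v),
$$
that is, $\alpha_{w'}=\alpha_w\chi_p(w^{-1}w')$. Since $\sum\alpha_w=1$, the triple $(T,p,C)$ is summable and $\nu=\nu_{T,p,C}$.

Conversely, let $(T,p,C)$ be summable. For every word $u$,
$$
\nu_{T,p,C}(u)=\ZZ^{-1}\sum_v\chi_p(g^{-1}uv),
$$
where $v$ runs over the $T$-heads with $uv\in C$. Here the empty word $v$ accounts for the paths whose head is a prefix of $u$. The right-hand side depends only on the value of $u$ in $\Gamma$, so the measure is central. It is carried by the set of paths with recurrent letters $T$, frequencies $p$, and head in $C$. These sets are disjoint for different triples. This proves injectivity. Together with the first part of the proof, it also shows that almost every ergodic component of $\nu_{T,p,C}$ equals $\nu_{T,p,C}$.
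\end{proof}

\subsection{Explicit computation of the absolute}

Assume in this subsection that $N$ is infinite cyclic, with generator $z$. Define an alternating bilinear form $B$ on $\Gamma$ by $xy=yxz^{B(x,y)}$. For a distribution $p$ on $T$, put
$$
B_p(v)=\sum_{t\in T}p(t)B(t,v).
$$
A \emph{face} is a nonempty set of the form $\{s\in S:\delta(s)=0\}$, where $\delta\colon\Gamma\to\R$ is a homomorphism that is nonnegative on $S$. Thus the faces are $S$ itself and the sets of letters on the proper faces of the convex hull of $S$ in $(G/N)\otimes\R$. A face is \emph{commutative} if its letters commute pairwise. We call $S$ \emph{horizontal} if $\Gamma_F\cap N=\{1\}$ for every commutative face $F$. This holds, for instance, if the letters of each proper face are affinely independent in $(G/N)\otimes\R$.

\begin{theorem}\label{th:explicit}
Let $S$ be horizontal, let $p$ be a precentral distribution on $T$, and let $W(T,C)\ne\varnothing$. The triple $(T,p,C)$ is summable if and only if $T$ is a face and one of the following conditions holds:

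{\rm(i)} $C=\Gamma_T$, in which case $\nu_{T,p,C}=p^{\otimes\N}$;

{\rm(ii)} $C\ne\Gamma_T$, the face $T$ is commutative, and $B_p(v)B_p(w)>0$ for every $w\in W(T,C)$ and every nonempty suffix $v$ of $w$.
\end{theorem}

\begin{proof}
\emph{The set $T$ must be a face.} Let $F$ be the smallest face containing $T$. We first find a word in $\Gamma_T$ that contains every letter of $F$. The barycenter of $T$ lies in the relative interior of the convex hull of $F$. Clearing denominators and torsion, we obtain $u\in T^*$ and a word $v=s_1\ldots s_r\in F^*$, containing every letter of $F$, with $v\equiv uz^k$. If $F$ is commutative, then $k=0$ by horizontality, and $v$ is the required word. Otherwise, reorder $v$ so that $\kappa=\sum_{i<j}B(s_i,s_j)\ne0$; this only changes $k$. Then
$$
s_1^n\ldots s_r^n\equiv u^nz^{kn+\kappa n(n-1)/2},\qquad
s_r^n\ldots s_1^n\equiv u^nz^{kn-\kappa n(n+1)/2}.
$$
For large $n$ the two exponents have opposite signs, so a product of positive powers of these two words lies in $\Gamma_T$.

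If $F\ne T$, it follows that $\Gamma_T$ contains a nonempty $T$-head $v'$. Fix $w\in W(T,C)$. The words $wuv'$, $u\in T^*$, are distinct elements of $W(T,C)$, with weights proportional to $p(u)$. Hence $\ZZ=\infty$.

From now on $T$ is a face, defined by a homomorphism $\delta$. If $C=\Gamma_T$, then $W(T,C)$ consists of the empty word, and we obtain (i). Assume that $C\ne\Gamma_T$, so that all words in $W(T,C)$ are nonempty.

\emph{Noncommutative faces.} In this case some $z^M$, $M>0$, is a commutator in $\Gamma_T$, and so $\chi_p(z^M)=1$. Fix $w\in W(T,C)$. If $u\in T^*$ and $M$ divides $B(u,w)$, then $uw\in W(T,C)$, and its weight is $p(u)$ times that of $w$. A random walk on $\Z/M\Z$ is recurrent, so $\ZZ=\infty$.

\emph{Commutative faces.} Write a head as $w=u_1d_1\ldots u_rd_r$ with $u_i\in T^*$ and $d_i\in S\setminus T$, and put $D_i=d_i\ldots d_r$. Then
$$
w\equiv D_1\,u_1\ldots u_r\,z^{\sum_i B(u_i,D_i)}.
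$$
Since $\delta$ is constant on $C$ and positive on $S\setminus T$, only finitely many sequences $(d_1,\dots,d_r)$ occur in $W(T,C)$. Fix one of them. By horizontality, there is a unique integer $m$ with $D_1z^m\in C$. The contribution of this sequence to $\ZZ$ is therefore a positive constant times the nonempty sum
\begin{equation}\label{eq:green}
\sum p(u_1)\cdots p(u_r)\quad\text{over all }u_1,\dots,u_r\in T^*\text{ with }\sum_iB(u_i,D_i)=m.
\end{equation}
As $u_i$ grows by independent letters, $B(u_i,D_i)$ performs a random walk on $\Z$ with drift $B_p(D_i)$. It remains to show that \eqref{eq:green} converges exactly when these drifts are all positive or all negative.

If they are all positive, then $\rho_i=\sum_tp(t)e^{-\theta B(t,D_i)}<1$ for small $\theta>0$, and \eqref{eq:green} is at most $e^{\theta m}\prod_i(1-\rho_i)^{-1}$. The negative case is symmetric.

If $B_p(D_i)=0$, then the $i$th walk is recurrent, so the words $u$ with $B(u,D_i)=0$ have infinite total weight. Appending them to $u_i$ in one term of \eqref{eq:green} shows that the sum diverges.

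Finally, suppose that the $i$th and $j$th drifts have opposite signs. Choose $\theta\in(0,1)$ so that the walk which takes a step of type $i$ with probability $\theta$, and a step of type $j$ otherwise, is centered. Its recurrence gives
$$
\sum\binom{|u|+|u'|}{|u|}\theta^{|u|}(1-\theta)^{|u'|}\,p(u)p(u')=\infty,
$$
where the sum is over $u,u'\in T^*$ with $B(u,D_i)+B(u',D_j)=0$. The factor in front of $p(u)p(u')$ is at most $1$. Appending $u$ to $u_i$ and $u'$ to $u_j$ again shows that \eqref{eq:green} diverges.
\end{proof}

\paragraph{Examples.}
1. Let $G=H_{2n+1}$ and $S=\{a_i^{\pm1},b_i^{\pm1}:1\le i\le n\}$, with $B(a_i,b_i)=1$. Call $\{a_i^{\pm1},b_i^{\pm1}\}$ the $i$th \emph{plane}; letters from different planes commute. The proper faces are the nonempty sets with no two mutually inverse letters. The commutative ones have at most one letter in each plane, and $S$ is horizontal. The measures of type (i) are the same as for $\Z^{2n}$, so by \cite{VM1} they form a closed disk of dimension $2n$.

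Let $T$ be a commutative face. For $t\in T$, let $t^\pm$ be the letter with $B(t,t^\pm)=\pm1$, and put $T^\pm=\{t^\pm:t\in T\}$. We claim that \emph{a coset $C\ne\Gamma_T$ satisfies {\rm(ii)} if and only if it contains a word over $T\cup T^+$ or a word over $T\cup T^-$.}

Sufficiency holds because $T\cup T^\pm$ is a face and $B_p(t^\pm)=\pm p(t)$. For necessity, suppose first that some word in $C$ contains two mutually inverse letters. Deleting them leaves a word $w_0$. Fix $t\in T$. For suitable $j\ge0$ and $x\in\{t^+,t^-\}$, the head $w_0xt^jx^{-1}$ lies in $C$. Its suffix $xt^jx^{-1}$ violates (ii). So no word in $C$ contains an inverse pair, and hence none contains the inverse of a letter of $T$. Now take a word in $C$ and a plane in which it has a letter outside $T$. Move all the letters of this plane to the end, and delete the final letters that belong to $T$. By (ii), the last letter of the resulting head is some $t^\pm$, with the sign that $B_p$ has on $C$. This proves the claim.

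Thus the non-Bernoulli points of the absolute are parametrized by:
\begin{itemize}
\item a commutative face $T$ and a sign $\pm$;
\item the multiplicities $(k_t)_{t\in T}\ne0$ of the letters $t^\pm$;
\item the total number $m\ge0$ of pairs in which a letter $t\in T$ precedes a letter $t^\pm$;
\item an arbitrary strictly positive distribution $p$ on $T$.
\end{itemize}

2. For $n=1$, these are uniform measures on finite sets of paths, which correspond to the partitions of $m$ into at most $k$ parts; compare \cite{VM2,Be}. For $n\ge2$, continuous families appear. The simplest has $T=\{a_1,a_2\}$: the path begins with $a_2^jb_1$ with probability $p(a_1)p(a_2)^j$, and then continues as a Bernoulli sequence.

\section{The topology of the absolute of other nilpotent groups}\label{sec:topology}

Call a path \emph{rigid} if it is equivalent only to itself. The Dirac measure at a rigid path belongs to the absolute. If the path is not eventually constant, then this measure is not induced, since an induced measure with $|T|\ge2$ has no atoms. The \emph{standard} generators of a free nilpotent group are its free generators and their inverses.

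\begin{theorem}[on the failure of the description]\label{th:fail}
Let $G$ be a finitely generated nilpotent group such that either

{\rm(a)} $\gamma_3(G)$ is infinite, or

{\rm(b)} for some $a,b,c\in G$, the commutators $[a,b]$, $[b,c]$, $[c,a]$ are linearly independent in $(\gamma_2(G)/\gamma_3(G))\otimes\Q$.

\noindent Then for some system of generators there is a rigid path that is not eventually constant. If $G$ is free nilpotent, then the standard generators have this property.
\end{theorem}

Case (a) includes the group $\Z^3\rtimes\Z$ of class three, whose commutator subgroup is $\Z^2$. So Theorem~\ref{th:main} does not extend to all nilpotent groups with commutator subgroup of rank two.

\begin{theorem}[on universality]\label{th:universal}
Let $G$ be the free nilpotent group of class two and rank six, with the standard generators. For every Bratteli diagram, its simplex of central measures is affinely homeomorphic to a closed face of the simplex of central measures of $G$. Consequently, every metrizable Choquet simplex is such a face, and every nonempty Polish space is homeomorphic to a closed subset of the absolute of $G$.
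\end{theorem}

For a word $w$ and letters $s\ne t$, let $\pr{st}_w$ be the number of pairs $i<j$ with $w_i=s$ and $w_j=t$. Two words in the free generators have the same value in the free nilpotent group of class two if and only if they are rearrangements of each other with the same numbers $\pr{st}$.

Let $\ell_1,\ell_2,\ldots$ be the periodic sequence $a,b,c,a,b,c,\ldots$. Given positive integers $n_1,n_2,\ldots$, put
$$
L_m=n_1+\dots+n_m,\qquad\sigma_m=\ell_1^{n_1}\ldots\ell_m^{n_m},\qquad\sigma=\ell_1^{n_1}\ell_2^{n_2}\ldots
$$
We call $\ell_m^{n_m}$ the $m$th \emph{block}. Up to reversal and the precise growth condition, the words $\sigma_m$ are due to Lejeune, Rigo, and Rosenfeld \cite{LRR}, who showed that they are determined by the numbers of their subwords of length at most two. We prove the version that we need.

\begin{claim}\label{cl:skeleton}
Suppose that $n_m>L_{m-1}^3$ for all $m$. If $w$ is a rearrangement of $\sigma_m$ for which each of $\pr{ba}$, $\pr{cb}$, $\pr{ac}$ is at most its value for $\sigma_m$, then $w=\sigma_m$.
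\end{claim}

\begin{proof}
This is clear for $m\le2$. Let $m\ge3$, and let $\alpha,\beta,\gamma$ be the letters $\ell_{m-2},\ell_{m-1},\ell_m$. Put $L=L_{m-2}$ and $L'=L_{m-3}$. Let $r\le L'$ be the number of $\gamma$'s in $\sigma_{m-1}$, and let $K\ge n_{m-1}$ be the number of $\beta$'s in $\sigma_m$. The word $\sigma_m$ satisfies
$$
\pr{\beta\alpha}\le L^2,\qquad\pr{\gamma\beta}\le rK,\qquad\pr{\gamma\alpha}\ge rn_{m-2}.
$$
So does $w$, because $\pr{\gamma\alpha}+\pr{\alpha\gamma}$ is the same for both words. Write $w=w_1w_2$, where $w_1$ ends with the last $\alpha$, and let $r'$ be the number of $\gamma$'s in $w_1$.

There are at most $n_{m-2}+L'$ letters $\alpha$. If $r'<r$, then $rn_{m-2}\le(r-1)(n_{m-2}+L')$, which gives $n_{m-2}\le L'^2$, a contradiction. Next, $w_1$ has at most $L^2$ letters $\beta$. If $r'>r$, then $(r+1)(K-L^2)\le rK$, which gives $K\le L^3$, again a contradiction.

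So $w_2$ consists of $\beta$'s and exactly $n_m$ letters $\gamma$. Move these $\gamma$'s to the end. This preserves $\pr{\beta\alpha}$ and $\pr{\alpha\gamma}$, and it strictly decreases $\pr{\gamma\beta}$ unless the word is unchanged. The result is $w'\gamma^{n_m}$, where $w'$ satisfies the hypothesis for $\sigma_{m-1}$. By induction, the result is $\sigma_m$. Hence $\pr{\gamma\beta}$ did not decrease, and $w=\sigma_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
Put $V=(G/[G,G])\otimes\Q$. We begin with a remark. Suppose that some elements of $G$ are linearly independent in $V$. Take a homomorphism $\varphi\colon G\to\Z$ that is positive on them. Replace them by positive powers on which $\varphi$ has one common value, larger than its values on a fixed system of generators, and add these powers to the system. Then a word in the new letters is related by $\equiv$ only to its rearrangements. In a free nilpotent group with the standard generators, the free generators already have this property.

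In case (b), the elements $a,b,c$ are independent in $V$, and we apply the remark to them. By the independence of the commutators, $w\equiv\sigma_m$ implies that $w$ has the same numbers $\pr{st}$ as $\sigma_m$. By Claim~\ref{cl:skeleton}, the path $\sigma$ is rigid.

In case (a), the group $\gamma_3(G)/\gamma_4(G)$ is infinite, so it has a nonzero homomorphism $f$ to $\Q$. We use the convention $[x,y]=xyx^{-1}y^{-1}$. The formula $\tau(x,y,y')=f([x,[y,y']])$ defines a nonzero trilinear form on $V$. If $\tau(x,x,y)$ vanished identically, then $\tau$ would be alternating, and the Jacobi identity would give $3\tau=0$. So $\tau(x,x,y)\ne0$ for some $x,y$. Choose $a,b\in G$ that form a basis of the plane spanned by $x$ and $y$, and at which $\tau(\cdot,x,y)$ has opposite signs. Apply the remark to $a$ and $b$, and put
$$
k=[a,b],\qquad d=[a,k],\qquad e=[b,k].
$$
Then $f(d)\ne0$ and $f(e)=-\theta f(d)$ for a rational $\theta>0$. In particular, $k$ has infinite order modulo $\gamma_3(G)$. In a free nilpotent group we take two free generators as $a,b$, and choose $f$ with $f(d)=1$ and $f(e)=-1$.

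Consider a word with $J$ letters $a$ and $K$ letters $b$, in which the $i$th $b$ is preceded by $A_i$ letters $a$. Modulo $\gamma_4(G)$ we have $a^Aba^{-A}=d^{\binom A2}k^Ab$, so the word equals
$$
d^{\sum\binom{A_i}2}\,e^{\sum(i-1)A_i}\,k^{\sum A_i}\,b^Ka^J.
$$
Its value therefore determines $\sum A_i$ and $\sum\bigl(\binom{A_i}2-\theta(i-1)A_i\bigr)$. Hence it determines $\sum(A_i-\theta i-\rho)^2$ for every $\rho$. Fix an irrational $\rho>0$, and take the path in which $A_i$ is the integer nearest to $\theta i+\rho$. Each of its prefixes is the only minimizer of the last sum among its rearrangements. So the path is rigid, and both letters recur in it.
\end{proof}

To prove universality, we attach further letters to $\sigma$. A \emph{gap} is a position before or between the letters of $\sigma$. The $j$th \emph{corner} is the gap just after block $3j-2$; it separates a block of $a$'s from a block of $b$'s. For a gap $\xi$, let $|\xi|_s$ be the number of letters $s$ before $\xi$.

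\begin{claim}\label{cl:pin}
Let $k_1,k_2,\ldots$ be positive integers, and suppose that
\begin{equation}\label{eq:growth}
n_m>(L_{m-1}+k_1+\dots+k_m)^3\quad\text{for all }m.
\end{equation}
Place $k_i$ identical markers at the $i$th corner for each $i\le j$. Suppose that the markers are redistributed among the gaps so that $\sum|\xi|_a$ does not decrease, while $\sum|\xi|_b$ and $\sum|\xi|_c$ do not increase; the sums are over the markers. Then the new placement coincides with the old one.
\end{claim}

\begin{proof}
For $j=1$, the condition on $b$ puts all markers before the first $b$, and the condition on $a$ then puts them at the corner.

Let $j>1$. Put $m=3j-2$, $Y=k_1+\dots+k_j$, and $L=L_{m-2}$. By \eqref{eq:growth}, each of $n_{m-1}$, $n_m$, $n_{m+1}$ exceeds $YL$. Let $\xi_0$ be the $j$th corner, so that $|\xi_0|_a>YL$, $|\xi_0|_b\le L$, and $|\xi_0|_c>YL$. At the earlier corners all three counts are at most $L$. Call a marker of the new placement \emph{late} if the whole of block $m-1$ precedes it, and let $k'$ be the number of late markers.

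The condition on $c$ gives $k'|\xi_0|_c\le k_j|\xi_0|_c+YL$, so $k'\le k_j$. The condition on $b$ gives $\sum|\xi|_b\le YL$, so no marker is preceded by the whole of block $m+1$. Hence $|\xi|_a\le|\xi_0|_a$ for all markers, and $|\xi|_a\le L$ for those that are not late. Now the condition on $a$ gives $k_j|\xi_0|_a\le k'|\xi_0|_a+YL$, so $k'=k_j$.

Each late marker satisfies $|\xi|_a\le|\xi_0|_a$, $|\xi|_b\ge|\xi_0|_b$, and $|\xi|_c\ge|\xi_0|_c$. So the other markers satisfy the hypothesis for $j-1$, and by induction they are in their original places. The hypothesis then forces $|\xi|_a=|\xi_0|_a$ and $|\xi|_b=|\xi_0|_b$ for every late marker, which means that $\xi=\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Denote the free generators by $a,b,c,x,y,y'$.

\emph{Subset sums.} Given positive integers $k_1,k_2,\ldots$, choose $(n_m)$ satisfying \eqref{eq:growth}. For $\varepsilon\in\{0,1\}^\N$, let $\Phi(\varepsilon)$ be the path obtained from $\sigma$ by inserting at the $j$th corner the word
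$$
x\,y^{k_j}y'^{k_j}\quad\text{if }\varepsilon_j=0,\qquad\qquad y^{k_j}y'^{k_j}x\quad\text{if }\varepsilon_j=1.
$$
The map $\Phi$ is continuous and injective. We show that the paths equivalent to $\Phi(\varepsilon)$ are exactly the paths $\Phi(\varepsilon')$ such that
\begin{equation}\label{eq:subset}
\varepsilon'_j=\varepsilon_j\text{ for all large }j,\qquad\sum_jk_j(\varepsilon_j'-\varepsilon_j)=0.
\end{equation}

Let $u$ be a prefix of $\Phi(\varepsilon)$ that ends with a block of $c$'s, and let $v\equiv u$. Then $v$ is a rearrangement of $u$ with the same numbers $\pr{st}$. By Claim~\ref{cl:skeleton}, the letters $a,b,c$ appear in $v$ in the same order as in $u$. Apply Claim~\ref{cl:pin} to each of $x,y,y'$, with all multiplicities equal to $1$ in the case of $x$. We see that $v$ arises from $u$ by rearranging the inserted words separately. Pairs of letters from different corners thus contribute equally to the counts for $u$ and for $v$.

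The equality of the numbers $\pr{y'y}$ now shows that at each corner of $v$ all the $y$'s precede all the $y'$'s. Each corner then makes a nonnegative contribution to $\pr{yx}-\pr{y'x}$, which is zero only if $x$ is first or last in it. So the inserted words of $v$ are given by some $\varepsilon'$, and the equality of the numbers $\pr{yx}$ is the equation in \eqref{eq:subset}. Conversely, \eqref{eq:subset} makes all the numbers $\pr{st}$ agree for long prefixes.

\emph{Encoding a diagram.} We use the familiar device of writing constraints into the digits of a subset sum. Let the diagram have finite levels $V_0,V_1,\ldots$, where $V_0$ consists of the root. Let $E_n$ be the set of edges from $V_{n-1}$ to $V_n$, and let $s(e)$ and $r(e)$ be the initial and terminal vertices of an edge $e$. Number the edges level by level by the positive integers. For $e\in E_n$, put
$$
k_e=D_n+D_{r(e)}+\sum_{v\in V_{n-1}\setminus\{s(e)\}}D_v,
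$$
where $D_n$ and $D_v$ are positive integers attached to the levels and to the vertices other than the root. Each $D$ enters only finitely many $k_e$. We can therefore choose the $D$'s successively, growing so fast that the sum of $k_e$ over a finite set of edges determines how many times each $D$ occurs in it.

For a path $e_1\ldots e_n$ from the root, the following numbers occur exactly once: $D_1,\dots,D_n$; all $D_v$ with $v\in V_1\cup\dots\cup V_{n-1}$; and $D_{r(e_n)}$. No other $D$ occurs. Suppose that a subset of $E_1\cup\dots\cup E_n$ has the same sum. It has one edge $e_i'$ at each level. For $v=s(e'_{i+1})$, the number $D_v$ can come only from $e_i'$, so $r(e_i')=s(e_{i+1}')$. Also $r(e_n')=r(e_n)$. Thus the subsets with this sum are exactly the paths from the root to $r(e_n)$.

Let $X$ be the image under $\Phi$ of the set of indicator sequences of the infinite paths of the diagram. We have shown that $X$ is a compact union of equivalence classes, and that the equivalence on $X$ corresponds to the tail equivalence of the diagram. So the central measures carried by $X$ form a closed face, which is affinely homeomorphic to the simplex of central measures of the diagram. The extreme points of this face form a closed subset of the absolute.

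The last assertion follows from two known theorems. Every metrizable Choquet simplex is the simplex of tracial states of a unital AF algebra \cite{Bl}, that is, the simplex of central measures of a Bratteli diagram. Every nonempty Polish space is homeomorphic to the set of extreme points of a metrizable Choquet simplex \cite{Ha}.
\end{proof}

\paragraph{Comments.}
1. In the free nilpotent group of class two and rank three, Claim~\ref{cl:skeleton} gives a continuum of rays $\sigma$, each prefix of which is the only geodesic to its endpoint. They define distinct Busemann points. Indeed, if $\sigma$ and $\sigma'$ define the same point, then every vertex of $\sigma'$ lies on a geodesic from the identity to a vertex of $\sigma$, and so $\sigma'=\sigma$. This disproves the conjecture, made in the introduction of the preprint \cite{BT}, that groups of class two have only countably many Busemann points.

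2. Theorems~\ref{th:main} and~\ref{th:fail} leave open the torsion-free groups of class two with commutator subgroup of rank at least two in which condition (b) fails, such as $H_3\times H_3$. Among groups with torsion, they leave open the extensions of finite groups by these, and the groups with commutator subgroup of Hirsch length one whose term $\gamma_3(G)$ is finite but nontrivial.

\section{A proposition on recurrent letters}\label{sec:prop}

In this section we prove Proposition~\ref{pr:key}. Put $\Gamma=\Gamma_T$ and $N=[\Gamma,\Gamma]$. The group $N$ is central, finitely generated, and of rank at most one. Choose a maximal subgroup of $N$ such that $\nu$ is still central for the quotient of $\Gamma$ by it, and replace $\Gamma$ by this quotient. The measure remains ergodic, since the equivalence classes only grow.

If $\Gamma$ is now commutative, then $\nu$ is exchangeable and its frequencies are constant. By de Finetti's theorem, it is a Bernoulli measure. So we assume that $\Gamma$ is not commutative, and we reach a contradiction in a series of claims.

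The first claim uses Sch\"utzenberger's promotion of linear extensions, in a way suggested by \cite{EHS}; see also \cite{St}. The second is a probabilistic version of the comparison of the factors $ab$ and $ba$ in Benoist's work. Moving the occurrences of one letter among the others, as in the last two claims, is also the basic operation in \cite{Sh}.

\begin{claim}\label{cl:adjacent}
There are noncommuting letters $a,b$ such that almost surely $\omega_i\omega_{i+1}=ab$ for infinitely many $i$ of one fixed parity.
\end{claim}

\begin{proof}
Let $J(\omega)$ be the number of $i$ for which $\omega_i$ and $\omega_{i+1}$ do not commute. By ergodicity, it suffices to show that $J=\infty$ with positive probability. Suppose that $J<\infty$ almost surely. Choose $m$ such that the letter $\omega_m$ is noncentral with positive probability.

Let $\pi_i$ be the involution that interchanges the letters at positions $i$ and $i+1$ if they commute, and does nothing otherwise. It preserves $\nu$. For $i\ge m$, put $\omega^i=\pi_{i-1}\cdots\pi_m\omega$, so that $\omega^m=\omega$. The paths $\omega^i$ converge to a path $\omega^\infty$, and all these paths have law $\nu$. The path $\omega^i$ agrees with $\omega^\infty$ before position $i$ and with $\omega$ after it. Hence
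$$
J(\omega^i)\le J(\omega)+J(\omega^\infty)+2.
$$
So there are a number $M$ and an event $E$ of positive probability on which $\omega_m$ is noncentral and $J(\omega^i)\le M$ for all $i$.

Call the $i$th letter of $\omega^i$ the \emph{carrier} at step $i$. Call step $i$ a \emph{collision} if the carrier does not commute with the next letter, $\omega_{i+1}$. At a collision, the carrier is replaced by the noncentral letter $\omega_{i+1}$. At any other step, it stays the same. Thus on $E$ the carrier is always noncentral. Since all letters recur, there are infinitely many collisions almost surely on $E$. But each $\omega^i$ has law $\nu$, so the integral over $E$ of the number of collisions is at most
$$
\sum_i\nu\{\eta:\ \eta_i,\eta_{i+1}\text{ do not commute},\ J(\eta)\le M\}\le M.
$$
This is a contradiction.
\end{proof}

Fix such letters $a,b$, and define $z\in N\setminus\{1\}$ by $ba\equiv abz$.

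\begin{claim}\label{cl:q}
There is a number $q\ge0$ such that $\nu(v)=q^j\nu(u)$ whenever $v\equiv uz^j$ and $j\ge1$.
\end{claim}

\begin{proof}
Let $n$ be the common length of $u$ and $v$. Consider the pairs of positions $(i,i+1)$, with $i>n$ of the fixed parity, at which the path reads $ab$ or $ba$. Put $\varepsilon_l=0$ if the $l$th such pair reads $ab$, and $\varepsilon_l=1$ otherwise. A finite permutation of the $\varepsilon_l$ sends a path to an equivalent one. So, given the first $n$ letters, the sequence $(\varepsilon_l)$ is exchangeable.

The frequency $\theta$ of ones does not depend on $n$, and it is constant by ergodicity. By de Finetti's theorem, given the first $n$ letters, the $\varepsilon_l$ are independent with mean $\theta$. We have $\theta<1$ by Claim~\ref{cl:adjacent}.

Take a path with prefix $v$ and $\varepsilon_1=\dots=\varepsilon_j=0$. Replacing $v$ by $u$, and these $j$ zeros by ones, gives an equivalent path. Hence $\nu(v)(1-\theta)^j=\nu(u)\theta^j$, and we can take $q=\theta/(1-\theta)$.
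\end{proof}

If $q=1$, then $\nu$ is central for $\Gamma/\langle z\rangle$, contrary to the maximality above. So $q\ne1$. Taking $u=v$ in Claim~\ref{cl:q}, we see that $z$ has infinite order. Since $N$ has rank at most one, \emph{the subgroup $\langle z\rangle$ has finite index in $N$}.

If $q>0$, put $Y=\langle z\rangle$ and $\psi(z^j)=q^j$. If $q=0$, put $Y=\{1\}$ and $\psi(1)=1$. In both cases,
\begin{equation}\label{eq:psi}
\nu(vA)=\psi(y)\,\nu(uA)\quad\text{if }v\equiv uy,\ y\in Y,\text{ and }A\subset T^\N\text{ is Borel},
\end{equation}
since this holds for cylinder sets $A$.

Fix a letter $s$. The \emph{label} of the position after a prefix $x$ is the element $xsx^{-1}\in sN$. Inserting $s$ at a position multiplies the value of the word on the left by the label. Labels do not change when letters $s$ are inserted or deleted, because $N$ is central.

\begin{claim}\label{cl:coset}
There is a coset $E_s\subset sN$ of $Y$ such that almost surely infinitely many occurrences of $s$ have labels in $E_s$.
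\end{claim}

\begin{proof}
In almost every path, infinitely many occurrences of $s$ have labels in one coset of $\langle z\rangle$, since there are finitely many such cosets in $sN$. For $q>0$, this is a coset of $Y$.

Let $q=0$. Suppose that a word $u$ has two occurrences of $s$ with labels $\beta$ and $\beta z^j$, where $j\ge1$. Moving the latter next to the former gives a word $u'$ with $u\equiv u'z^j$. Then $\nu(u)=0$ by Claim~\ref{cl:q}. So almost surely the occurrences with labels in one coset of $\langle z\rangle$ all have the same label.

In both cases, almost every path has a coset of $Y$ with the required property. The set of such cosets is the same for equivalent paths, so it is almost surely constant.
\end{proof}

\begin{claim}\label{cl:insert}
There is a function $\lambda_s\colon E_s\to\R_{>0}$, with $\lambda_s(\beta y)=\lambda_s(\beta)\psi(y)$ for $y\in Y$, such that
$$
\nu(xsx')=\lambda_s(xsx^{-1})\,\nu(xx')
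$$
for all words $x,x'$ with $xsx^{-1}\in E_s$.
\end{claim}

\begin{proof}
Delete all the letters $s$ from $\omega$. This leaves a word $\omega'$, which is almost surely infinite. For $i\ge0$, call the position after the first $i$ letters of $\omega'$ the $i$th \emph{slot}. Let $\beta_i$ be its label, and let $k_i$ be the number of letters $s$ deleted from it. Fix $\beta\in E_s$, and put
$$
I=\{i:\beta_i\in E_s\},\qquad y_i=\psi(\beta^{-1}\beta_i)\ \ (i\in I),\qquad K_n=\sum_{i\in I,\ i\le n}k_i.
$$
The set $I$ and the numbers $y_i$ depend only on $\omega'$. By Claim~\ref{cl:coset}, $K_n\to\infty$ almost surely.

Let $\FF_n$ be the $\sigma$-algebra generated by $\omega'$, by $K_n$, and by all $k_i$ with $i\notin I$ or $i>n$. These $\sigma$-algebras decrease; let $\FF_\infty$ be their intersection. By \eqref{eq:psi}, given $\FF_n$, the probability of a vector $(k_i)_{i\in I,\,i\le n}$ with sum $K_n$ is proportional to $\prod y_i^{k_i}$. Let $h_K$ be the complete homogeneous symmetric polynomial of degree $K$ in the variables $y_i$ with $i\in I$, $i\le n$. For a finitely supported family $(m_i)_{i\in I}$ of nonnegative integers with sum $m$, and for large $n$, we obtain
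\begin{equation}\label{eq:cond}
\nu(k_i\ge m_i\text{ for all }i\in I\mid\FF_n)=\frac{h_{K_n-m}}{h_{K_n}}\prod_iy_i^{m_i}.
\end{equation}

For any positive variables and any $K\ge2$,
\begin{equation}\label{eq:ratio}
\frac{K-1}K\le\frac{h_{K-2}\,h_K}{h_{K-1}^2}\le1.
\end{equation}
The upper bound holds because $h_{K-1}^2-h_{K-2}h_K$ is a Schur polynomial, by the Jacobi--Trudi identity. For the lower bound, note that $K!\,h_K$ is the $K$th moment of $\sum y_i\xi_i$, where the $\xi_i$ are independent standard exponential variables, and apply the Cauchy--Schwarz inequality.

By the reverse martingale theorem, \eqref{eq:cond} converges almost surely. The case $m=1$ shows that $h_{K_n-1}/h_{K_n}$ has a finite limit $\lambda$. Since $K_n\to\infty$, it follows from \eqref{eq:ratio} that $h_{K_n-m}/h_{K_n}\to\lambda^m$ for each $m$. Thus, given $\FF_\infty$, the variables $k_i$, $i\in I$, are independent and geometric:
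$$
\nu(k_i\ge m\mid\FF_\infty)=(\lambda y_i)^m.
$$
Infinitely many of them are nonzero. Hence $\lambda>0$, and $\sum_{i\in I}y_i=\infty$ by the Borel--Cantelli lemma. The strong law of large numbers for independent events now gives
$$
\lambda=\lim_{n\to\infty}\frac{\#\{i\in I:\ i\le n,\ k_i\ge1\}}{\sum_{i\in I,\ i\le n}y_i}\quad\text{almost surely}.
$$
Equivalent paths have the same labels and the same numbers $k_i$ in all distant slots, up to a shift of the numbering. So $\lambda$ is constant by ergodicity.

The cylinders of $xx'$ and $xsx'$ are defined by the same conditions on $\omega'$ and on the numbers $k_l$, except in the slot $i\in I$ where $s$ is inserted. There the condition $k_i=m$ or $k_i\ge m$ becomes $k_i=m+1$ or $k_i\ge m+1$, respectively. This multiplies the conditional probability given $\FF_\infty$ by $\lambda y_i$. Here $y_i=\psi(\beta^{-1}xsx^{-1})$ is not random, so we can take $\lambda_s(\beta y)=\lambda\psi(y)$.
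\end{proof}

\begin{proof}[Completing the proof of Proposition~\ref{pr:key}]
By Claim~\ref{cl:coset}, there is a word $u$ with $\nu(u)>0$ that has prefixes $x_1,x_2,x_3$, of increasing lengths, such that
$$
\alpha=x_1ax_1^{-1}\in E_a,\qquad\beta=x_2bx_2^{-1}\in E_b,\qquad x_3ax_3^{-1}=\alpha y\ \text{ with }y\in Y.
$$
Form $u'$ from $u$ by inserting $b$ after $x_2$ and then $a$ after $x_1$. Form $u''$ from $u$ by inserting $a$ after $x_3$ and then $b$ after $x_2$. By Claim~\ref{cl:insert},
$$
\nu(u')=\lambda_a(\alpha)\lambda_b(\beta)\nu(u)>0,\qquad\nu(u'')=\psi(y)\nu(u').
$$
On the other hand, $u'\equiv\alpha\beta u$ and $u''\equiv\beta\alpha yu\equiv u'yz$. By \eqref{eq:psi} if $q>0$, and by Claim~\ref{cl:q} if $q=0$, this gives $\nu(u'')=q\psi(y)\nu(u')$. Hence $q=1$, a contradiction.
\end{proof}

\section{Bernoulli measures}\label{sec:bernoulli}

We finish by finding the exact range of the theorem of \cite{VM1} among groups. No nilpotency is assumed here.

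\begin{theorem}\label{th:bernoulli}
Let $G$ be a finitely generated group. The absolute of $G$ coincides with the set of central Bernoulli measures for every system of generators if and only if $[G,G]$ is finite.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} We combine the shift argument of \cite{VM1} with a decomposition into excursions, as in \cite{DF}. If $[G,G]$ is finite, then the center $Z$ has some finite index $M$, since each generator has finitely many conjugates. Call a word a \emph{loop} if its value lies in $Z$. A nonempty loop is \emph{primitive} if no proper nonempty prefix of it is a loop.

Let $\nu$ be ergodic, and let $w$ be a loop. The measure $A\mapsto\nu(wA)$ is a multiple of a central measure. It is dominated by $\nu$, because $\nu(wu)=\nu(uw)\le\nu(u)$. By extremality,
$$
\nu(uw)=\nu(u)\nu(w)\quad\text{for all words }u.
$$
So, after any prefix, the path returns to its current position in $G/Z$ with the same probability $\sum\nu(w)$, where the sum is over the primitive loops. This probability equals $1$, because $G/Z$ is finite. Thus the path is a concatenation of independent primitive loops.

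Put $p(s)=\nu(s^M)^{1/M}$. For a loop $w=s_1\ldots s_n$, the loops $w^M$ and $s_1^M\ldots s_n^M$ are central and agree modulo $[G,G]$. Hence they have a common power, and $\nu(w)=p(s_1)\cdots p(s_n)$. Let $\rho=\sum_sp(s)$. The random walk on $G/Z$ with steps $p/\rho$ is recurrent, so
$$
\sum\nu(w)\rho^{-|w|}=1=\sum\nu(w),
$$
with both sums over the primitive loops. Therefore $\rho=1$. The measures $p^{\otimes\N}$ and $\nu$ are then the same concatenation of independent loops, so they coincide. Conversely, the ergodic components of a central Bernoulli measure are Bernoulli measures with the same frequencies, so this measure is ergodic.

\emph{Necessity.} Let $\varphi\colon G\to\Z$ be a homomorphism, and let $a,b\in G$ with $\varphi(a)>0$. Choose $m$ with $\delta=m\varphi(a)-\varphi(b)>0$. Add the letters $t=a^M$ and $s=a^{M-m}b$ to a fixed system of generators, with $M$ so large that $\varphi(t)-\varphi(s')>\delta$ for every old letter $s'$. Since $\varphi(t)-\varphi(s)=\delta$, every word $w\equiv st^n$ has the form $t^ist^{n-i}$. If no positive power of $a$ commuted with $b$, then the path $stt\ldots$ would be rigid, and its Dirac measure would be a non-Bernoulli point of the absolute. Letting $b$ run over generators of $G$, we see that a positive power of $a$ lies in the center $Z$. It follows that $\bar G=G/Z$ has finite abelianization.

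Suppose that $\bar G$ is infinite. Take a symmetric system $S$ of generators of $G$ that contains the identity $e$, and fix $\Lambda>|S|$. For $g\in\bar G$, let $U(g)=\sum\Lambda^{-|w|}$, where the sum is over the words with value $g$ in $\bar G$. We have $\sum_sU(s^{-1}g)=\Lambda U(g)$ for $g\ne1$, and $U(s^{-1}g)\le\Lambda U(g)$ for all $g$ and $s$. So, along some sequence $g_n$ leaving every finite set, the functions $g\mapsto U(g^{-1}g_n)/U(g_n)$ converge to a positive function $f$ with $f(1)=1$ and $\sum_sf(gs)=\Lambda f(g)$. The formula $\nu(w)=f(w)\Lambda^{-|w|}$ defines a measure that is central for $\bar G$.

Each of its ergodic components with respect to $\bar G$ is central for $G$, so it is a mixture of Bernoulli measures. It has constant frequencies, so it is a single Bernoulli measure $p^{\otimes\N}$. Since $\nu(e^k)=\Lambda^{-k}$ for all $k$, almost every component has $p(e)=1/\Lambda$. Padding words with the letter $e$, we see that $p(w)/p(e)^{|w|}$ depends only on the value of $w$ in $\bar G$. This gives a homomorphism $\bar G\to\R_{>0}$, which must be trivial. So $p$ is uniform and $\Lambda=|S|$, a contradiction.

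Thus $Z$ has finite index, and $[G,G]$ is finite by Schur's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} Y.~Benoist, Positive harmonic functions on the Heisenberg group II, \emph{J. \'Ec. polytech. Math.} \textbf{8} (2021), 973--1003. Part I: arXiv:1907.05041.

\bibitem{Bl} B.~Blackadar, Traces on simple AF $C^*$-algebras, \emph{J. Funct. Anal.} \textbf{38} (1980), 156--168.

\bibitem{BT} C.~Bodart and K.~Tashiro, Horofunctions on the Heisenberg and Cartan groups, arXiv:2407.11943.

\bibitem{DF} P.~Diaconis and D.~Freedman, De Finetti's theorem for Markov chains, \emph{Ann. Probab.} \textbf{8} (1980), 115--130.

\bibitem{EHS} P.~Edelman, T.~Hibi, and R.~P.~Stanley, A recurrence for linear extensions, \emph{Order} \textbf{6} (1989), 15--18.

\bibitem{Ha} R.~Haydon, A new proof that every Polish space is the extreme boundary of a simplex, \emph{Bull. London Math. Soc.} \textbf{7} (1975), 97--100.

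\bibitem{LRR} M.~Lejeune, M.~Rigo, and M.~Rosenfeld, On the binomial equivalence classes of finite words, arXiv:2001.11732.

\bibitem{Ma} G.~A.~Margulis, Positive harmonic functions on nilpotent groups, \emph{Soviet Math. Dokl.} \textbf{7} (1966), 241--244.

\bibitem{Sh} D.~Shafrir, Bounded generation of submonoids of Heisenberg groups, arXiv:2405.05939.

\bibitem{St} R.~P.~Stanley, Promotion and evacuation, \emph{Electron. J. Combin.} \textbf{16}:2 (2009), R9.

\bibitem{VM1} A.~M.~Vershik and A.~V.~Malyutin, The absolute of finitely generated groups: I.~Commutative (semi)groups, arXiv:1801.02012.

\bibitem{VM2} A.~M.~Vershik and A.~V.~Malyutin, The absolute of finitely generated groups: II.~The Laplacian and degenerate parts, \emph{Funktsional. Anal. i Prilozhen.} \textbf{52}:3 (2018), 3--21; arXiv:1807.05129.

\end{thebibliography}

\end{document}
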